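\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BG}{\operatorname{BG}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\MM}{\mathcal M}

\title[Crank positivity on ten-cores]{Single-factor and eventual positivity for the five-core crank on ten-cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A17, 11P83; Secondary 11E25}
\keywords{Core partitions, five-core crank, BG-rank, cyclotomic positivity, singular series}

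\begin{document}
\raggedbottom
\begin{abstract}
Let $\Omega(u,z,q)$ enumerate the ten-cores of size $4$ modulo $5$ by BG-rank and five-core crank, and put $[5]_z=1+z+z^2+z^3+z^4$. In solving Stanton's problem OPAC--005 with fixed BG-rank, Xiong showed that $\Omega/[5]_z$ has a negative coefficient but becomes nonnegative after division by $D(q)=\prod_{d\ge1}(1-q^{2d})$.

We prove that the infinite product can be replaced by the single factor $1-q^2$, and by no other single factor of $D$. We also prove that no factor is needed apart from finitely many cases: for each BG-rank, $\Omega/[5]_z$ itself has only finitely many negative coefficients. It follows that the bound $9$ in Xiong's nine-factor theorem is not the threshold among real exponents.

The first proof compares short sums of Eisenstein coefficients of level five. The second combines the singular series of a lattice of rank seven with a convexity inequality.
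\end{abstract}
\maketitle

\section{Introduction}

Stanton's problem OPAC--005~\cite{Stanton} concerns the five-core crank
polynomial of the partitions of $5n+4$ with a given BG-rank. This
polynomial is divisible by $[5]_z=1+z+z^2+z^3+z^4$, by work of
Berkovich and Garvan~\cite{BG08}, and Xiong~\cite{X} recently proved
that the quotient is nonnegative. Both statistics depend only on the
ten-core of a partition. We show that, with finitely many exceptions
for each BG-rank, the positivity already holds on the ten-cores, and
that one Euler factor removes all the exceptions.

A partition is a \emph{$t$-core} if $t$ divides none of its hook lengths.
The cell in row $i$ and column $k$ has content $k-i$. If $\lambda$ has
$c_r$ cells of content $r$ modulo $5$, its \emph{BG-rank} and integer
\emph{five-core crank} are
\[
 \BG(\lambda)=\sum_{(i,k)\in\lambda}(-1)^{i+k},\qquad
 \cc(\lambda)=1+2(c_0-c_4)+c_1-c_3 .
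\]
Put
\[
 \Psi(u,z,q)=\sum_{|\lambda|\equiv4\ (5)}
      q^{(|\lambda|+1)/5}u^{\BG(\lambda)}z^{\cc(\lambda)},
 \qquad D(q)=\prod_{d\ge1}(1-q^{2d}),
\]
and let $\Omega$ be the same sum restricted to ten-cores. Then
$\Omega=D^{10}\Psi$. Xiong's nine-factor theorem
\cite[Theorem~1.2]{X} states that, for an integer $M\ge0$, the series
$D^M\Psi/[5]_z$ is nonnegative exactly when $M\le9$. Its positive half
is the inequality $\Omega/([5]_zD)\ge0$. Our first result discards
every factor of $D$ but one.

\begin{theorem}[Single-factor positivity]\label{thm:single}
For every integer $d\ge1$,
\[
 \frac{\Omega(u,z,q)}{[5]_z\,(1-q^{2d})}\ge0
 \quad\Longleftrightarrow\quad d=1 .
\]
\end{theorem}

A partition of BG-rank $j$ has size $j(2j-1)+2m$, where $m\ge0$ is its
\emph{two-weight}~\cite{CJW}. When this size is $4$ modulo $5$, let
$C_{m,j}(z)=\sum_\kappa z^{\cc(\kappa)}$, summed over the ten-cores of
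BG-rank $j$ and two-weight $m$. These polynomials are the coefficients
of $\Omega$. Xiong excluded $M=10$ by showing that $C_{17,0}/[5]_z$ has
constant term $-4$. Our second result shows that such failures are sporadic.

\begin{theorem}[Eventual positivity]\label{thm:eventual}
There is an absolute constant $m_0$ such that $C_{m,j}(z)/[5]_z$ has
nonnegative coefficients whenever $m\ge m_0$. In particular, for each
$j\in\Z$ the series $[u^j]\,\Omega/[5]_z$ has only finitely many
negative coefficients.
\end{theorem}

Together the two theorems move the threshold beyond nine.

\begin{theorem}[Real exponents]\label{thm:real}
There is a number $M_*$ such that, for real $M$, the series
$D^M\Psi/[5]_z$ is nonnegative exactly when $M\le M_*$. It satisfies
$9<M_*\le M_1$, where $M_1=9.6949\ldots$ is the real root of
$(14-M)(15-M)(16-M)=144$.
\end{theorem}

We do not determine $m_0$ or the exact value of $M_*$.
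Conjecture~\ref{conj} gives the expected answers.

\subsection{Proof strategy}

Theorem~\ref{thm:single} starts from Xiong's paired lattice expansion.
At a fixed BG-rank, its theta factors have divisor sums as coefficients.
We join two paired terms so that, after division by $1-q^2$, a sum of
$6h$ consecutive coefficients is compared with a sum of $4h$.
Elementary estimates and some nonnegative neighboring terms settle this
comparison in a bounded range, whose lowest part is read from a table.
Beyond that range we also sum over $h$.

For Theorem~\ref{thm:eventual}, each coefficient of $C_{m,j}/[5]_z$ is
an alternating sum of representation numbers of a lattice of rank seven.
The oscillation of the singular series contributes as much, in order of
magnitude, as the main term. A convexity inequality bounds this
contribution by a fixed fraction of the main term that is less than one,
uniformly in the crank.

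\subsection{Consequences and related work}

The closest work is~\cite{X}. We take from it the lattice formula for
$\Omega$, the pairing in Proposition~\ref{prop:pair}, and the idea of
compensating a term by lattice translates with the same crank. Three of
the translations used below appear there. We do not use the nine-factor
theorem or its local inequalities, so Theorem~\ref{thm:single} also
gives a new proof of that theorem.

The core coordinates and their rotation go back to Garvan, Kim, and
Stanton~\cite{GKS}. Divisor-sum formulas for five-cores, without and
with prescribed BG-rank, appear in~\cite{GKS,BG08}.
Anderson~\cite{Anderson} applied the circle method to a different
conjecture of Stanton on $t$-cores. Stanton's positivity questions for
the Andrews--Garvan crank and Dyson's rank were answered through
unimodality in~\cite{BGRT,BMR}. Cyclotomic divisibility for crank
polynomials of cores is discussed in~\cite{FMR}.

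\subsection{Organization and notation}

Sections~\ref{sec:coord} and~\ref{sec:theta} prepare the proof of
Theorem~\ref{thm:single}, which occupies Section~\ref{sec:single}.
Section~\ref{sec:eventual} proves Theorem~\ref{thm:eventual}.
Section~\ref{sec:conseq} contains Theorem~\ref{thm:real} and further
consequences, and Appendix~\ref{app} contains the tables.

Inequalities between series are coefficientwise. We write $x=q^2$ and
$y=q^{1/5}$, so that $x=y^{10}$. Also $t_+=\max(t,0)$, the $e_i$ are unit
vectors, $A_4=\{w\in\Z^5:\sum w_i=0\}$, and $\chi$ is the Legendre
symbol modulo $5$.

\section{Core coordinates and the paired expansion}\label{sec:coord}

Put $S(u)=\sum_{n\in\Z}u^nq^{n(2n-1)}$ and
$\Theta^{(a)}=u^{a/2-1}S(u)^{5-a}S(u^{-1})^a$ for $a\in\{0,2,4\}$.
The core--quotient formulas of~\cite{GKS,BG08}, in the form
of~\cite[Section~2]{X}, give
\begin{equation}\label{eq:source}
 \Omega=\sum_{n_0+\cdots+n_4=1}q^{Q(\mathbf n)}z^{L(\mathbf n)}
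      \Theta^{(k(\mathbf n))}.
\end{equation}
Here $\mathbf n\in\Z^5$, subscripts are read modulo $5$,
$Q=\sum(n_i^2-n_in_{i+1})$, $L=\sum_{i=0}^4in_i$, and $k(\mathbf n)$ is
the number of odd sums $n_i+n_{i+1}$.

Set $v_i=2n_{-i}-n_{-i-1}+n_{-i-2}-2n_{-i-3}$ for $1\le i\le5$. Then
\[
 v_i-v_{i+2}=5n_{-i}-1,\qquad |v|^2=10Q,\qquad v_1+v_2=L-2 .
\]
Hence $\mathbf n\mapsto v$ is a bijection onto
$\VV=\{v\in A_4: v_i-v_{i+2}\equiv-1\ (\mathrm{mod}\ 5)\text{ for all }i\}$.
The number $k(\mathbf n)$ becomes the number $a(v)$ of odd coordinates
of $v$, which we call its \emph{type}. Thus
\begin{equation}\label{eq:Omega}
 z^{-2}\Omega=\sum_{v\in\VV}y^{|v|^2/2}z^{v_1+v_2}\Theta^{(a(v))}.
\end{equation}
The map $(v_i)\mapsto(-v_{3-i})$ shows that \eqref{eq:Omega} is
invariant under $z\mapsto z^{-1}$.

Fix the BG-rank $j$ and put $J=j+1$. Let $r_a(N)$ count the $w\in\Z^5$
which are odd in exactly $a$ prescribed positions and satisfy
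\[
 \textstyle\sum_i w_i=2J,\qquad \frac52|w|^2-2J^2=N,
\]
and put $\theta_a=\sum_{N\ge0}r_a(N)y^N$. Substituting $w_i=2n$ in each
factor $S(u)$ and $w_i=1-2n$ in each factor $S(u^{-1})$ gives
$[u^j]\Theta^{(a)}=y^{2J^2-5J}\theta_a$.

For $v\in\VV$ define
\[
 \ell(v)=\frac{v_1-v_3+1}5,\qquad \mu(v)=v_2+\frac{v_1+v_3}2,\qquad
 Tv=(v_3-1,v_2,v_1+1,v_4,v_5),
\]
and $b(v)=a(Tv)$. If $\ell(v)$ is even, then $v_1\not\equiv v_3\pmod 2$
and $b(v)=a(v)$. If $\ell(v)$ is odd, then $v_1\equiv v_3\pmod2$, and
$\{a(v),b(v)\}$ is $\{0,2\}$ or $\{2,4\}$. A \emph{slot} is a pair
$(v,i)$ with $v\in\VV$, $|i|<\ell(v)$, and $i\equiv\ell(v)-1\pmod2$.
It is \emph{even} or \emph{odd} according to the parity of $\ell(v)$.
The next identity is the pairing of~\cite[Section~4]{X} in these
coordinates.

\begin{proposition}\label{prop:pair}
With the sum taken over all slots,
\begin{equation}\label{eq:pair}
 [u^j]\frac{\Omega}{[5]_z}=y^{2J^2-5J}\sum_{(v,i)}
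 y^{|v|^2/2}z^{\mu(v)+5i/2}
 \bigl(\theta_{a(v)}-y^{5\ell(v)}\theta_{b(v)}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By cyclic symmetry, the exponent $v_1+v_2=\mu+(5\ell-1)/2$ in
\eqref{eq:Omega} may be replaced by $v_2+v_3=\mu-(5\ell-1)/2$.
Multiply the first version by $z^{1/2}$ and the second by $z^{-1/2}$,
and subtract. This gives
\[
 \frac{\Omega}{[5]_z}=\sum_{v\in\VV}y^{|v|^2/2}z^{\mu(v)}\,
 \frac{z^{5\ell(v)/2}-z^{-5\ell(v)/2}}{z^{5/2}-z^{-5/2}}\,\Theta^{(a(v))}.
\]
The involution $T$ of $\VV$ negates $\ell$, preserves $\mu$, and satisfies
$|Tv|^2=|v|^2+10\ell(v)$. Pairing $v$ with $Tv$ proves \eqref{eq:pair}.
\end{proof}

Only finitely many slots contribute in each degree, so the sum
\eqref{eq:pair} may be regrouped freely.

\section{Divisor sums for the theta coefficients}\label{sec:theta}

\subsection{An exact formula}

Call $N$ \emph{admissible} if $N\equiv3J^2\pmod5$. Call it
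\emph{$a$-admissible} if, in addition, it is odd for $a=2$ and even for
$a\in\{0,4\}$. Since $|w|^2\equiv a\pmod4$, the function $r_a$ is
supported on $a$-admissible integers. Put $r=r_2+r_4$, which vanishes
for $N\le0$. For $N=5^kN'>0$ with $5\nmid N'$, define
\[
 \gamma(N)=\begin{cases}1,&k=0,\\1-\chi(N')5^{-k},&k>0,\end{cases}
 \qquad g(N)=\sum_{\substack{d\mid N\\d\text{ odd}}}\frac{\chi(d)}d,
 \qquad \rho=\gamma g .
\]
Let $\tau(N)=0$ for odd $N$, and
$\tau(N)=\frac53\bigl(1-(-\frac12)^{s-1}\bigr)$ if $2^s\,\|\,N$ with $s\ge1$.

\begin{lemma}\label{lem:formula}
For admissible $N>0$ one has $r_0(N)=\tau(N)r(N)$ and
\begin{equation}\label{eq:r}
 r(N)=\frac N2\rho(N)
 =\frac\epsilon2\sum_{\substack{de=N\\d\text{ odd}}}\bigl(\chi(d)-\chi(e)\bigr)e,
\end{equation}
where $\epsilon=1$ if $5\mid J$ and $\epsilon=\frac12$ otherwise.
\end{lemma}

\begin{proof}
The theta series of the dual lattice $A_4^*$, with the form
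$\frac52|\cdot|^2$, lies in $M_2(\Gamma_0(5),\chi)$. This space is spanned
by the Eisenstein series $\sum_{d,e\ge1}\chi(d)e\,y^{de}$ and
$1-5\sum_{d,e\ge1}\chi(e)e\,y^{de}$. The theta series begins $1+0y$, so
its $N$th coefficient is $5\sum_{de=N}(\chi(d)-\chi(e))e$.

The vectors of $\Z^5$ with coordinate sum $s$ project bijectively onto a
coset of $A_4$ in $A_4^*$, on which the form is congruent to $2s^2$
modulo $5$. So $N$ determines the coset up to sign, and the number of
vectors of value $N$ in one such coset is
\[
 t(N)=5\epsilon\sum_{de=N}\bigl(\chi(d)-\chi(e)\bigr)e
     =5N\gamma(N)\sum_{d\mid N}\frac{\chi(d)}d .
\]
The second equality uses $\chi(e)=-\chi(d)$ if $5\nmid N$. If $5\mid N$,
it uses $\sum_{e\mid N}\chi(e)e=\chi(N')\sum_{de=N'}\chi(d)e$. The same
calculation equates the two expressions in \eqref{eq:r}.

Counting parity patterns gives $10r_2(N)=t(N)$ for odd $N$ and
$5r_4(N)+r_0(N)=t(N)$ for even $N$. Halving an even vector gives
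$r_0(N)=t(N/4)$, which is zero unless $4\mid N$. Since
$\rho(N/4)=\rho(N)$, the lemma follows by separating the factor
$\sum_{i=0}^s(-\frac12)^i$ of the divisor sum, where $2^s\,\|\,N$.
\end{proof}

In particular, $\theta_a$ depends on $j$ only modulo $5$.

\subsection{Short sums}

\begin{lemma}\label{lem:windows}
For admissible $N>0$ one has $\rho(N)\ge0.379N^{-1/100}$. For admissible
$N',N''$ with $N'+N''\le2\cdot10^6$,
\begin{equation}\label{eq:two}
 2r(N')+2r(N'')\ge0.379\,(N'+N'').
\end{equation}
Let $60\le N\le10^6$, and let the arguments below be admissible for the
types indicated. Then
\begin{align}
 2\sum_{t=0}^5r_a(N-10t)&\ge
 \begin{cases}4.518N-136,&a=2,4,\\2.75N-138,&a=0,\end{cases}\label{eq:lower}\\
 2\sum_{t=0}^3r_b(N-5-10t)&\le
 \begin{cases}4.55N-77,&b=2,4,\\6.21N-76,&b=0.\end{cases}\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Factor $g=g_3g_-g_+$, where $g_3$ comes from the prime $3$ and $g_\pm$ from
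the primes $p\ge7$ with $\chi(p)=\pm1$. The factor at an odd prime $p\mid N$
lies in $[1-1/p,1]$ if $\chi(p)=-1$, and in $[1,p/(p-1)]$ if $\chi(p)=1$.
Moreover $g_3\le7/9$ if $3\mid N$. Along a progression of difference $10$,
either $\gamma=1$, or $\gamma$ runs cyclically through
\begin{equation}\label{eq:cycle}
 0.8,\quad1.2,\quad\text{a value in }[0.96,1.04],\quad1.2,\quad0.8 .
\end{equation}

We have $0.8\prod_{p\in\{3,7,13,17,23\}}(1-1/p)>0.379$, and
$1-1/p>p^{-1/100}$ for $p\ge37$. This proves the first bound. An integer
$N\le10^7$ has at most six odd prime factors with $\chi(p)=-1$, and at most
five if $5\mid N$. So $\rho(N)\ge0.379$ in this range. This gives
\eqref{eq:two}, since $r(N')>10^6$ if $N'>10^7$.

A prime $p\ge7$ divides at most one argument in each of the sums
\eqref{eq:lower} and \eqref{eq:upper}. The first $21$ primes $p\ge7$ with
$\chi(p)=-1$ have product greater than $10^{36}$. The first $14$ and the
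first $8$ primes with $\chi(p)=1$ have products greater than $10^{24}$ and
$10^{12}$. Taking the first $20$, $13$, and $7$ primes, respectively, we obtain
\[
 \prod g_-\ge0.58,\qquad \prod g_+\le1.406,\qquad \prod g_+\le1.318
\]
for products over at most six, four, and two of the arguments.

For $N\ge60$, the geometric mean of $N,N-10,\ldots,N-50$ is at least
$N-60+10\cdot720^{1/6}>N-30.07$, by superadditivity. Two of these numbers
are divisible by $3$. For $a=2,4$, the AM--GM inequality bounds the left
side of \eqref{eq:lower} below by
\[
 6\bigl(0.8^3\cdot1.2^2\cdot0.96\cdot\tfrac49\cdot0.58\bigr)^{1/6}(N-30.07)
 \ge4.518N-136 .
\]
For $a=0$ there are three nonzero terms, and one of their arguments is
divisible by $3$. Each has $\tau\ge\frac54$, and at least one has
$\tau=\frac52$. The lower bound is now
$3\bigl(\frac{125}{32}\cdot0.8^3\cdot\frac23\cdot0.58\bigr)^{1/3}(N-50)\ge2.75N-138$.

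For \eqref{eq:upper}, use $\rho\le\gamma g_3+1.2(g_+-1)$ and
$\sum(g_+-1)\le\prod g_+-1$. By \eqref{eq:cycle}, the sums of $\gamma$ over
one to four consecutive arguments are at most $1.2$, $2.24$, $3.44$, $4.24$.
In the last two cases a multiple of $3$ saves at least $0.8\cdot\frac29$.
The partial sums of $\rho$ are therefore at most $1.688$, $2.728$, $3.75$,
$4.55$. For $b=2,4$, partial summation gives the upper bound
$4.55(N-35)+81.66$.

For $b=0$ there are two nonzero terms, one with $\tau=\frac52$ and one
with $\tau\le\frac{15}8$. Each has $\tau\rho\le3.954$, and the sum of the
two values $\tau\rho$ is at most
$1.2(\frac52\cdot1.318+\frac{15}8)=6.204$. The upper bound is
$6.204(N-25)+20\cdot3.954\le6.21N-76$.
\end{proof}

\subsection{Cumulative sums}

Put $R_a(N)=\sum_{N'\le N}r_a(N')$. In the rest of this section,
$\{a,b\}$ is $\{2,4\}$ or $\{0,2\}$, $\ell\ge1$ is odd, and $N$ is
$a$-admissible. Define
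\[
 F^\ell_{ab}(N)=[y^N]\frac{\theta_a-y^{5\ell}\theta_b}{1-x}
               =R_a(N)-R_b(N-5\ell).
\]

\begin{lemma}\label{lem:cumulative}
{\rm(i)} If $N<\frac54(\ell+1)^2+5\ell$, then $F^\ell_{ab}(N)\ge0$.

{\rm(ii)} Let $\beta=\frac56$ for $\{a,b\}=\{2,4\}$ and $\beta=\frac52$ for
$\{a,b\}=\{0,2\}$. If $N\ge10$, then
\[
 F^\ell_{ab}(N)\ge\sum_{N-5\ell<N'\le N}r_2(N')-\beta N\bigl(1+\tfrac12\log N\bigr).
\]
\end{lemma}

\begin{proof}
(i) Choose the parity patterns for $a$ and $b$ to differ exactly in the
first two positions. A vector $w$ counted by $R_b(N-5\ell)$ has $w_1-w_2$
even and $\frac54(w_1-w_2)^2\le N-5\ell$. Hence $w_1-w_2\le\ell-1$. The
injection $w\mapsto w+e_1-e_2$ raises the value of the form by
$5(w_1-w_2+1)\le5\ell$, so its image is counted by $R_a(N)$.

(ii) Put $H=1+\frac12\log N$ and let $0\le X\le N$. For $i\ge0$, let
$s_i(n)=(-1)^{n/2^i}$ if $2^i\mid n$, and $s_i(n)=0$ otherwise. Insert
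\eqref{eq:r} into $\sum_{n\le X}s_i(n)r(n)$. For fixed odd $d$ and a fixed
class of $e$ modulo $5$, the sum $\sum_{e\le X/d}s_i(de)e$ is alternating
with increasing terms. Its absolute value is thus at most $X/d$. At most
one class contributes if $5\nmid d$, and at most four if $5\mid d$, each
with coefficient $\pm\frac12$. Therefore
\[
 \Bigl|\sum_{n\le X}s_i(n)r(n)\Bigr|\le\tfrac N2\bigl(H+\tfrac35H\bigr)=\tfrac45NH .
\]
On positive integers, $r_4-r_2=s_0r$ and
$r_0-r_4=\sum_{i\ge1}(-\frac12)^{i-1}s_ir$. It follows that
$|R_4(X)-R_2(X)|\le\frac45NH$ and
$|R_0(X)-R_2(X)|\le\frac{12}5NH+1\le\frac52NH$. Since one of $a,b$
equals $2$, this proves (ii).
\end{proof}

The remaining input is finite, and is verified in Appendix~\ref{app}.

\begin{lemma}\label{lem:small}
Let $0\le N<600$. If $(a,N)=(0,2)$, then $F^\ell_{ab}(N)=0$. Otherwise:
\begin{itemize}
\item[(i)] $F^\ell_{ab}(N)>0$ for $\ell\ge3$.
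\item[(ii)] If $\{a,b\}=\{2,4\}$, then $F^1_{ab}(N)>0$, except for the values
$-2,-8,-30$ at $N=205,430,465$.
\item[(iii)] If $\{a,b\}=\{0,2\}$, then $F^1_{ab}(N)>-(N-35)_+$, except that
$F^1_{20}=-1,-5$ at $N=25,33$ and $F^1_{02}=-1,-2,-1$ at $N=10,18,22$.
\end{itemize}
\end{lemma}

\section{The single-factor theorem}\label{sec:single}

\subsection{Blocks and chains}

Put $\delta=5(e_1-e_3)$. An odd slot $(v,i)$ is \emph{leading} if
$i\equiv\ell(v)-1\pmod4$. We then write $\ell(v)=2h-1$ and call $h$ its
\emph{height}. Its \emph{partner} is $(v+\delta,i)$. A nonleading odd slot
has $|i|\le\ell-3$, so it is the partner of exactly one leading slot.

For $p\in\{2,4,5\}$, the vectors $v+5(e_p-e_3)$ and $v+5(e_1-e_p)$ have
$\ell=2h$, and their values of $\mu$ are $\mu(v)\pm\frac52$, with opposite
signs. With the indices $i\mp1$ they form two even slots having the same
exponent of $z$ as $(v,i)$. We call these its \emph{$p$-neighbors}.
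Each even slot $(v',i')$ with $\ell=2h$ is a $p$-neighbor of exactly one
leading slot. Indeed, just one of $i'\pm1$ is congruent to $2h-2$ modulo
$4$, and it differs from $\pm2h$.

For a leading slot, either $v_2,v_4,v_5$ are all even, or exactly one of
them is even. We call the slot \emph{exceptional} in the first case, where
$\{a(v),b(v)\}=\{0,2\}$, and \emph{ordinary} in the second. Its \emph{block}
is the sum of the following terms of \eqref{eq:pair}:
\begin{itemize}
\item its own term and that of its partner;
\item if it is exceptional, those of all six neighbors, each with weight $1$;
\item if it is ordinary and $v_p$ is even, those of its two $p$-neighbors,
each with weight $\frac13$.
\end{itemize}
The total weight $\nu$ of the neighbors is $6$ or $\frac23$, respectively.

Every even slot $(v',i')$ is used with total weight one. To see this, note
that one or three of $v'_2,v'_4,v'_5$ are odd, and that passing to a
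$p$-neighbor changes the parity of only the $p$th of these coordinates.
If only $v'_p$ is odd, the slot lies in one exceptional block. If all
three are odd, it lies in three ordinary blocks. Thus \eqref{eq:pair} is
the sum of the blocks.

Divide a block by $1-x$, omit its power of $z$ and the prefactor in
\eqref{eq:pair}, and let $B(N)$ be the coefficient of $y^{|v|^2/2+N}$.
Put $a=a(v)$ and $b=b(v)$. Since $|v'|^2/2$ is odd exactly for vectors
$v'$ of type $2$, only $a$-admissible $N$ occur. From
$|v+\delta|^2/2=|v|^2/2+50h-5$ we obtain
\begin{align}
 B(N)&=F^{2h-1}_{ab}(N)+F^{2h+1}_{ba}(N-50h+5)+E(N)\label{eq:B1}\\
 &=\sum_{t=0}^{6h-1}r_a(N-10t)-\sum_{t=0}^{4h-1}r_b(N-10h+5-10t)+E(N).\label{eq:B2}
\end{align}
Here $E(N)\ge0$ comes from the neighbors. Before weighting, the two
$p$-neighbors contribute
\[
 \sum_{t=0}^{h-1}\bigl(r(N-\alpha_p-10t)+r(N-\alpha'_p-10t)\bigr),
\]
where $\alpha_p=5(v_p-v_3)+25$ and $\alpha_p+\alpha'_p=50h+20$.
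By \eqref{eq:two},
\begin{equation}\label{eq:E}
 2E(N)\ge0.379\,\nu h\,(N-30h-5)\qquad(N\le10^6).
\end{equation}

\begin{proposition}\label{prop:block}
Let $N\le10^6$. Then $B(N)\ge0$, unless $v=v^*:=(2,0,-2,-4,4)$ and
$N\in\{10,18,22\}$. In those cases $B(N)\ge-2$.
\end{proposition}

\begin{proof}
\textbf{Case 1: $N<600$.} By \eqref{eq:B1}, \eqref{eq:E}, and
Lemma~\ref{lem:small}, we need only treat exceptional blocks of height one
at the five values listed in Lemma~\ref{lem:small}(iii). Here
$\alpha_p+\alpha'_p=70$, and the definition of $\VV$ gives
$(v_2-v_3,v_4-v_3,v_5-v_3)\equiv(2,3,1)\pmod5$. By \eqref{eq:r} and
Lemma~\ref{lem:windows}, $r(N')\ge2$ for admissible $N'\ge5$, and
$r(N')\ge6$ for admissible $N'\ge13$.

If $a=2$, then $v_3$ is odd and $\alpha_2\equiv\alpha'_2\equiv10\pmod{50}$.
One of these shifts is at most $10$, so $E(N)\ge6$ at $N=25,33$.

If $a=0$, then $(\alpha_2,\alpha_4,\alpha_5)\equiv(35,15,5)\pmod{50}$.
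If one of the six shifts is at most $5$, then $E(10)\ge2$, and $E(N)\ge6$ at
$N=18,22$. Otherwise $(\alpha_2,\alpha_4,\alpha_5)=(35,15,55)$, which
means that $v=v^*$.

\smallskip\noindent
\textbf{Case 2: $600\le N<60h$.} Now $h\ge11$, so $N<5h^2+10h-5$.
Lemma~\ref{lem:cumulative}(i) applies to both terms $F$ in \eqref{eq:B1}.

\smallskip\noindent
\textbf{Case 3: $N\ge\max(600,60h)$.} Cut each sum in \eqref{eq:B2} into
$h$ equal parts. For $0\le s<h$, apply \eqref{eq:lower} at $N-60s$ and
\eqref{eq:upper} at $N-10(h-1)-40s$. All these numbers are at least $60$,
and both lists have mean $\bar N=N-30(h-1)\ge330$. Together with
\eqref{eq:E}, this gives
\[
 \frac{2B(N)}h\ge
 \begin{cases}
 0.22\bar N-68,&\{a,b\}=\{2,4\},\\
 0.58\bar N-140,&b=0,\\
 0.47\bar N-141,&a=0.
 \end{cases}
\]
Each bound is positive.
\end{proof}

For larger $N$ we group the blocks further. A \emph{chain} consists of the
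blocks of the leading slots $(v+2t\delta,i)$, $t\ge0$, where
$\ell(v)=|i|+1$. Every block lies in exactly one chain. Along a chain the
height increases in steps of two, and $|v|^2/2-(5h-3)^2$ is constant. Fix a
total degree, and let $N_*$ be the corresponding argument of the first
block. The block of height $h$ then has an argument $N$ with
$N_*-25h^2\le N\le N_*$.

\begin{proposition}\label{prop:chain}
If $N_*>10^6$, the chain has a nonnegative coefficient in that degree.
\end{proposition}

\begin{proof}
Put
\[
 \sigma=0.189\,(2N_*)^{-1/100},\qquad
 h_*=\frac{5(1+\frac12\log N_*)}{8\sigma},\qquad c=(2+\nu)\sigma .
\]
The value of $\nu$ is constant along the chain. We have
$30\le h_*\le\sqrt{N_*/1000}$: this holds at $N_*=10^6$, and both $h_*$
and $\sqrt{N_*}/h_*$ increase.

By Proposition~\ref{prop:block} and Lemma~\ref{lem:cumulative}(i), a block
of this chain with $N\le10^6$ or $N<5h^2$ contributes nonnegatively.
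Consider any other block; it has $60h\le0.027N$. Lemma~\ref{lem:windows}
gives $r(N')\ge\sigma\min(N',2N_*)$, and hence
$E(N)\ge\sigma\nu h(N-60h)$. Apply Lemma~\ref{lem:cumulative}(ii) to the
two terms $F$ in \eqref{eq:B1}. The resulting sums have at least $h-1$ and
$h$ nonzero terms, with arguments greater than $N-60h$. Since
$2\beta=\frac58(2+\nu)$,
\[
 B(N)\ge c\bigl((h-\tfrac38)(N-60h)-h_*N\bigr).
\]
Thus a negative block has $h<1.1h_*$. There are at most $0.6h_*$ such
blocks, and their sum is at least $-0.6\,ch_*^2N_*$.

If a negative block exists, the chain contains every height of one parity
in $[2h_*,4h_*]$. For these heights $N\ge0.6N_*$ and $60h\le0.014N$. The
displayed bound holds for them by the same argument, and it gives
$B(N)\ge0.6\,cN_*(0.97h-h_*)$. There are at least $0.96h_*$ of these
heights, with mean at least $3h_*-1$. Their blocks contribute at least
$0.6\cdot0.96\cdot1.87\,ch_*^2N_*>ch_*^2N_*$.
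\end{proof}

\subsection{Positivity and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $d=1$. Propositions~\ref{prop:block} and~\ref{prop:chain} leave only
the block of $v^*$ at $N=10,18,22$. The ordinary block of
$v^\circ=(2,0,-2,1,-1)$ has height one and the same exponent of $z$, and
$|v^*|^2/2-|v^\circ|^2/2=15$. At $N=25,33,37$ its coefficient is at least
$F^1_{24}(N)=6,7,6$. This covers the possible deficit of $2$.

For the converse take $j=0$. The slots with exponent $z^0$ and
$|v|^2/2\le35$ are those of $v^\circ$ and $v^*$, and the two neighbors of
$v^*$ with shift $15$. This is the list in~\cite[Proposition~6.3]{X}.
By \eqref{eq:pair} and Lemma~\ref{lem:formula},
\begin{equation}\label{eq:obstruction}
 [u^0z^0]\frac{\Omega}{[5]_z}=q\bigl(1+2x+8x^2-4x^3+O(x^4)\bigr).
\end{equation}
After division by $1-x^d$ with $d\ge2$, the coefficient of $qx^3$ is at
most $-2$.
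\end{proof}

\section{Positivity without Euler factors}\label{sec:eventual}

\subsection{The singular series}

Ten-cores correspond to vectors $(d_0,\ldots,d_9)\in\Z^{10}$ of sum zero.
In these coordinates (see~\cite{GKS} and~\cite[Section~2]{X}),
\[
 |\kappa|=5\sum_rd_r^2+\sum_rrd_r,\qquad
 \BG(\kappa)=\sum_{r\text{ even}}d_r,\qquad \cc(\kappa)=1+\eta\cdot d,
\]
where $\eta=(0,1,1,0,-2,0,1,1,0,-2)$. Let $\Lambda\cong A_4\oplus A_4$ be
the lattice of integer vectors whose even-indexed and odd-indexed
coordinates both sum to zero. Then $\eta\in\Lambda$, $|\eta|^2=12$, and
$\eta\cdot\Lambda=\Z$.

Fix $j$. Put $\xi_r=d_r+(r-4-2j)/10$ for even $r$, and
$\xi_r=d_r+(r-5+2j)/10$ for odd $r$. The ten-cores of BG-rank $j$ then
correspond to the points $\xi$ of a coset
$\xi^0+\Lambda\subset\frac15\Lambda$, which depends only on $j$ modulo $5$,
and
\[
 \tfrac52|\xi|^2=m+2,\qquad \eta\cdot\xi=\cc(\kappa)-2 .
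\]
Put $n=m+2$, $P(k)=[z^{k+2}]C_{m,j}$, and $\Delta_k=n-5k^2/24$. Then $P(k)$
counts the vectors with $\frac52|\cdot|^2=\Delta_k$ in one of finitely many
rational translates of the lattice $\Lambda\cap\eta^\perp$, which has rank seven.

The theta series of such a translate is the sum of an Eisenstein series and
a cusp form of weight $7/2$. Siegel's formula for lattice
cosets~\cite{Shimura} and Hecke's bound for cusp forms~\cite{Iwaniec} give
\begin{equation}\label{eq:Siegel}
 P(k)=C\,\mathfrak S(k)\,\Delta_k^{5/2}+O\bigl(1+\Delta_k^{7/4}\bigr)
 \qquad(\Delta_k\ge0).
\end{equation}
The constant $C>0$ and the implied constant are absolute. Here
$\mathfrak S(k)=\prod_p\delta_p$, where $\delta_p$ is the limit, as
$t\to\infty$, of $p^{-6t}$ times the number of
$\xi\in(\xi^0+\Lambda)/p^t\Lambda$ with $\frac52|\xi|^2\equiv n$ and
$\eta\cdot\xi\equiv k\pmod{p^t}$.

The gradients $5\xi$ and $\eta$ of these two equations are independent
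linear forms on $\Lambda/5\Lambda$. Indeed, the second is nonzero, and on
$e_8-e_0$ they take the values $4$ and $0$. Hence $\delta_5=1$.

Modulo an integer $c$ prime to $5$, the shift $\xi^0$ can be removed, and
every primitive Gauss sum of $A_4$ equals $\pm c^2$. Detect the two
congruences by additive characters. A pair of characters contributes only
if the order of the second divides the order of the first. Completing the
square, and writing $\mathrm e_c(t)=e^{2\pi it/c}$, we obtain
\begin{equation}\label{eq:A}
 \mathfrak S=\sum_{5\nmid c}A_c,\qquad
 A_c(k)=c^{-4}\sum_{\substack{a\bmod c\\(a,c)=1}}\ \sum_{b\bmod c}
 \mathrm e_c\bigl(-an-6\,\overline{5a}\,b^2-bk\bigr).
\end{equation}
The bar denotes the inverse modulo $c$, and in the rest of this section
$A_c$ always denotes this function. It is real, has period $c$, and is
multiplicative in $c$. The norm $\|A_c\|=\sum_{k\bmod c}|A_c(k)|$ is
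multiplicative as well.

\begin{lemma}\label{lem:local}
One has $A_2=\frac{(-1)^n}8\mathbf1_{2\mid k}$, and $A_3$ is
$\frac2{27}\mathbf1_{3\mid k}$ or $-\frac1{27}\mathbf1_{3\mid k}$. If $n$
is odd, then $A_{2^t}=0$ for $t\ge2$. If $n$ is even, then
$A_4=\pm\frac1{32}\mathbf1_{k\equiv2\,(4)}$. Moreover
\[
 \|A_8\|\le\tfrac1{128},\qquad
 \|A_{2^t}\|\le2^{-3t/2-2}\ \ (t\ge4),\qquad
 \|A_{3^t}\|\le2\cdot3^{-3(t+1)/2}\ \ (t\ge1),
\]
and
\begin{equation}\label{eq:coprime}
 \sum_{c>1,\ (c,30)=1}c\,\max_k|A_c(k)|<0.0575 .
\end{equation}
\end{lemma}

\begin{proof}
The cases $c\le4$ are immediate from \eqref{eq:A}. For odd $n$ and
$c=2^t\ge4$, the substitution $a\mapsto a+c/2$ negates the summand.

For $c=2^t\ge8$, the sum over $b$ vanishes unless $4\mid k$, and its modulus
is at most $\sqrt{4c}$. For $c=3^t$, it vanishes unless $3\mid k$, and its
modulus is at most $\sqrt{3c}$. Summing trivially over $a$ gives the two
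general bounds. For $c=8$ and $4\mid k$, the sum over $b$ equals
$4+4(-1)^{k/4}\mathrm e_8(2a)$. At most one of the two resulting Ramanujan
sums is nonzero, so $|A_8|\le16/8^4$.

For $c=p^t$ with $p\ge7$, the sum over $b$ has modulus $\sqrt c$. If $t=1$,
the remaining sum over $a$ is again a Gauss sum, so $|A_p|\le p^{-3}$.
Hence
\[
 \sum_{t\ge1}p^t\max|A_{p^t}|\le p^{-2}+(1-p^{-1})\sum_{t\ge2}p^{-3t/2}
 \le p^{-2}+p^{-3}.
\]
Since $\sum_{p\ge7}(p^{-2}+p^{-3})<0.0559$ and $e^{0.0559}<1.0575$, we
obtain \eqref{eq:coprime}.
\end{proof}

\subsection{A convexity inequality}

Fix $K\ge2$ with $\Delta:=\Delta_K\ge1$. For $t\ge0$ put
$f_t=(\Delta_{K+t})_+^{5/2}$ and $\varphi_t=f_t-f_{t+1}\ge0$. For a function
$A$ on $\Z$, define
\[
 \WW(A)=\sum_{r\ge0}\bigl(A(K+5r)f_{5r}-A(K+5r+1)f_{5r+1}\bigr),
 \qquad \MM=\WW(1)=\sum_{r\ge0}\varphi_{5r}.
\]
Write $X\preceq Y$ for $X\le Y+O(\Delta^{3/2})$. The implied constant may
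depend on the modulus $c$ below, but not on $n$ or $K$.

\begin{lemma}\label{lem:convex}
One has $f_0\preceq5\MM$. Let $c>1$ be prime to $5$, and write $5s+1=ic$
with $1\le i\le4$. For $0\le r<c$, let $\omega_r$ be the value of $\WW$ on
the indicator of the class $K+5r+1$ modulo $c$. Then $|\omega_r|\le f_0$,
$\omega_r\le0$ for $r<s$, and $\omega_r\ge0$ for $r\ge s$. Moreover
\begin{equation}\label{eq:omega}
 \sum_{r<s}|\omega_r|\preceq s(5-i)\MM,\qquad
 \sum_{r<c}|\omega_r|\preceq\frac{12c+1}5\MM .
\end{equation}
\end{lemma}

\begin{proof}
Each $\omega_r$ is an alternating sum of a subsequence of the nonincreasing
sequence $(f_t)$. Its first term is $f_{5(r-s)}$ if $r\ge s$, and
$-f_{5r+1}$ if $r<s$. This gives the signs and the bound $f_0$.

Suppose first that $(\varphi_t)$ is convex. Summing
$\varphi_{5r}+\cdots+\varphi_{5r+4}\le3\varphi_{5r}+2\varphi_{5r+5}$ gives
$f_0\le5\MM$. For $r<s$,
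\[
 |\omega_r|=\sum_{l\ge0}\ \sum_{5r<t<5(r+c-s)}\varphi_{t+5cl}.
\]
Fix $l$, and bound each term by linear interpolation between the nodes
$\varphi_{5r'+5cl}$, $0\le r'<c$. The inner sum puts the weights
$2,5,\ldots,5,2$ on the nodes $r'=r,\ldots,r+c-s$. After summation over
$r<s$, the weights on the $c$ nodes are symmetric and unimodal, with mean
$s(5c-5s-1)/c=s(5-i)$. By convexity, the sum of the values at two symmetric
nodes does not increase towards the center. Chebyshev's sum inequality
therefore allows us to replace every weight by the mean. This proves the
first inequality in \eqref{eq:omega}. The second follows from
$\sum_r\omega_r=\MM$ and $s(5-i)=(ic-1)(5-i)/5\le(6c-2)/5$.

In general, each inequality just proved is a sum of translates of a fixed
linear inequality valid for convex sequences. Its slack is thus a
combination of the second differences of $(\varphi_t)$, with bounded
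nonnegative coefficients. It suffices to show that the negative second
differences have sum $O(\Delta^{3/2})$. Put $R^2=24n/5$. Up to a constant
factor, $f_t=f(K+t)$ with $f(X)=(R^2-X^2)_+^{5/2}$, and
\[
 f'''(X)=15X(3R^2-4X^2)(R^2-X^2)^{-1/2}\qquad(0\le X<R).
\]
The sum in question is $O\bigl(\int_K^R(f''')_+\bigr)$. This integral
vanishes if $4K^2\ge3R^2$. Otherwise it is $O(R^3)=O(\Delta^{3/2})$.
\end{proof}

\begin{proposition}\label{prop:main-term}
One has $\WW(\mathfrak S)\ge\Delta^{5/2}/1000-O(\Delta^{3/2})$, with an
absolute implied constant.
\end{proposition}

\begin{proof}
The term $c=1$ of \eqref{eq:A} contributes $\MM$. We say that a group of
terms \emph{loses at most} $L$ if its contribution is $\succeq-L\MM$.

For $c=2$ and $c=3$, the first constant in \eqref{eq:omega} is $2$ and $3$.
The $\omega_r$ therefore lie in $[-2\MM,3\MM]$ and $[-3\MM,4\MM]$,
respectively, up to the permitted error. So $c=3$ loses at most $\frac29$.
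For odd $n$, the group $c\in\{2,4\}$ loses at most $\frac38$.

Let $n$ be even. If $K$ is odd, both even classes modulo $4$ have
$\omega_r\le0$, and their sum is $\succeq-2\MM$. The function $A_2+A_4$ is
supported on these classes and takes values in $[0,\frac5{32}]$. If $K$ is
even, then $\WW(A_2)\ge0$ and $|\WW(A_4)|\le f_0/32$. In both cases the group
$c\in\{2,4\}$ loses at most $\frac5{16}$.

For every $c$ we have $|\WW(A_c)|\le\|A_c\|f_0$. By Lemma~\ref{lem:local},
there is an absolute $c_0$ such that the terms with $c>c_0$ and $(c,30)=1$
lose at most $0.004$. By \eqref{eq:omega} and \eqref{eq:coprime}, the terms
with $1<c\le c_0$ and $(c,30)=1$ lose at most $\frac{17}7\cdot0.0575$.

For the remaining $c$, use $|\WW(A_c)|\le\|A_c\|f_0$ again. The bounds for
$\|A_c\|$ in Lemma~\ref{lem:local} sum to at most $\Sigma_3=1.0918$ over
the powers of $3$. Over the powers of $2$ they sum to at most
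$\Sigma_2=1.125$ for odd $n$, and $\Sigma_2=1.1702$ for even $n$. Over
$c\le4$ their sum $\Sigma'$ is $1+\frac18+\frac2{27}$, plus $\frac1{32}$
for even $n$. By multiplicativity, the remaining terms lose at most
\[
 5\bigl(\Sigma_2\Sigma_3-\Sigma'+0.0575\,(\Sigma_2\Sigma_3-1)\bigr).
\]
The losses are therefore bounded as follows:
\[
\begin{array}{c|cccc|c}
 &c\in\{2,4\}&c=3&(c,30)=1&\text{remaining }c&\text{total}\\\hline
 n\text{ odd}&0.3750&0.2223&0.1437&0.2117&0.9527\\
 n\text{ even}&0.3125&0.2223&0.1437&0.3164&0.9949
\end{array}
\]
Thus $\WW(\mathfrak S)\succeq\MM/200\succeq f_0/1000$. The implied constant
is absolute because \eqref{eq:omega} was used only for boundedly many $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eventual}]
Let $H(k)=[z^k]\,C_{m,j}/[5]_z$. By the symmetry of \eqref{eq:Omega} we may
assume that $k\ge0$. Put $K=k+2$. Since $H(k)-H(k+5)=P(K)-P(K+1)$,
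\[
 H(k)=\sum_{r\ge0}\bigl(P(K+5r)-P(K+5r+1)\bigr).
\]
For $\Delta=\Delta_K\ge1$, only $O(\sqrt\Delta)$ integers $t\ge0$ have
$\Delta_{K+t}\ge0$. By \eqref{eq:Siegel} and Proposition~\ref{prop:main-term},
\[
 H(k)=C\,\WW(\mathfrak S)+O(\Delta^{9/4})
      \ge\frac C{1000}\Delta^{5/2}-O(\Delta^{9/4}).
\]
Hence $H(k)<0$ forces $\Delta_K\le\Delta_*$ for an absolute constant
$\Delta_*$. It also forces $P(K+5r+1)>0$ for some $r\ge0$, and so
$\Delta_{K+1}\ge0$. Consequently
$5(2K+1)/24=\Delta_K-\Delta_{K+1}\le\Delta_*$. This bounds $K$, and
therefore also $m=\Delta_K+5K^2/24-2$.
\end{proof}

\section{Real exponents, consequences, and a conjecture}\label{sec:conseq}

\subsection{Real exponents}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The set of exponents $M$ giving a nonnegative series is closed. It is also
closed downwards, since $D^{-\varepsilon}\ge0$ for $\varepsilon\ge0$.
By \eqref{eq:obstruction},
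\[
 [q^7u^0z^0]\,D^M\frac{\Psi}{[5]_z}=\frac{(14-M)(15-M)(16-M)}6-24,
\]
which gives $M_*\le M_1$.

Up to a monomial factor, the series $[u^jz^k]\,\Omega/[5]_z$ depends on $j$
only modulo $5$. By Theorem~\ref{thm:eventual}, only finitely many of these
series have a negative coefficient, and each has finitely many. Let $G(x)$
be one of them, normalized to have nonzero constant term. It suffices to
show that $D^{\varepsilon-1}G\ge0$ for some $\varepsilon>0$.

We claim that the first two coefficients of $G/(1-x)$ are positive. For
$v\ne v^*$, Case~1 of Proposition~\ref{prop:block} gives $B(N)>0$ for
$0\le N<600$ and $(a,N)\ne(0,2)$. At the smaller values of $N$ we have $B=E$,
and $E$ stays positive once it is positive. So the first two coefficients
$B(N)$, $B(N+10)$ of each such block are positive. The same holds for the
sum of the blocks of $v^*$ and $v^\circ$. The claim follows by summing the
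blocks.

Put $G^*=G/\bigl((1-x)(1-x^2/2)\bigr)$. By the claim, its coefficients
satisfy $G^*_n\ge c\,2^{-n/2}$ for some $c>0$. As $G$ has finitely many
negative coefficients, we also have $G^*_{n-1}-G^*_n\le c'2^{-n/2}$ for some
$c'$. Hence $(1-\varepsilon x)G^*\ge0$ for some $\varepsilon\in(0,\frac13]$.
Now $D^{\varepsilon-1}G=\Pi\cdot(1-\varepsilon x)G^*$, where
\[
 \log\Pi=\sum_{n\ge1}\frac{x^n}n\Bigl((1-\varepsilon)\sum_{d\mid n}d
   -1+\varepsilon^n-2^{1-n/2}\mathbf1_{2\mid n}\Bigr).
\]
The coefficient at $n=1$ is zero. The others are nonnegative, because
$\sum_{d\mid n}d\ge3$ for $n\ge2$. Thus $\Pi\ge0$.
\end{proof}

\subsection{Finite differences and a smaller partition class}

\begin{corollary}\label{cor:differences}
If $r_1\le9$ and $r_d\le10$ for all $d\ge2$, then
\[
 \prod_{d\ge1}(1-q^{2d})^{r_d}\,\frac{\Psi}{[5]_z}\ge0 .
\]
\end{corollary}

\begin{proof}
The series is the product of $\Omega/([5]_z(1-q^2))$ and nonpositive powers
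of the factors $1-q^{2d}$.
\end{proof}

The corresponding statement in~\cite[Section~11]{X} requires $r_d\le9$ for
every $d$.

\begin{corollary}
Among the partitions of $5n+4$ with BG-rank $j$, consider those obtained from
a ten-core by adding a nonnegative multiple of ten to its first part. Their
five-core crank polynomial is $[5]_z$ times a nonnegative Laurent polynomial.
\end{corollary}

\begin{proof}
The addition does not change the ten-core, so it preserves both
statistics~\cite[Proposition~2.1]{X}. These partitions therefore have
generating function $\Omega/(1-q^2)$. Apply Theorem~\ref{thm:single}.
\end{proof}

\subsection{The exceptional coefficients}

Theorem~\ref{thm:eventual} does not list the negative coefficients. An
expansion through $m=40$, which is not used in any proof above, suggests
the following answer.

\begin{conjecture}\label{conj}
The only negative coefficients of the quotients $C_{m,j}/[5]_z$ occur for
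$j\equiv0,3\pmod5$. They are $-4$ at $z^0$ for $m=17$, and $-3$ at
$z^{\pm3}$ for $m=22$. Moreover $M_*=M_1$.
\end{conjecture}

\appendix
\section{Finite certificates for the cumulative sums}\label{app}

This appendix proves Lemma~\ref{lem:small}. The three possible admissible
classes are $0$, $2$, and $3$ modulo $5$. Every entry below is obtained from
its predecessor by one step of the stated recurrence, using
Lemma~\ref{lem:formula}.

\subsection{Types two and four}

Put $Y(N)=F^1_{24}(N)$ for odd $N$ and $Y(N)=F^1_{42}(N)$ for even $N$. Then
$Y(N)=r(N)-Y(N-5)$, with $Y(N)=0$ for $N\le0$. The values are:
{\footnotesize
\begin{verbatim}
N = 5, 10, ..., 600:
 2 4 2 6 6 2 16 8 6 20 4 20 16 8 18 14 34 8 32 16
 8 64 2 30 32 16 44 28 32 16 48 48 24 40 38 18 90 30 18 86
 -2 74 52 44 40 48 90 6 80 46 18 126 30 50 94 2 118 62 58 46
 78 114 12 116 40 56 142 50 38 106 38 130 86 58 68 92 124 20 140 52
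 70 182 64 32 176 -8 188 100 80 102 42 222 -30 214 26 102 186 72 96 152
 52 140 166 26 118 90 228 12 208 104 40 248 88 72 214 26 226 134 58 134
N = 2, 7, ..., 597:
 1 2 2 6 6 4 12 6 6 17 7 13 19 14 14 22 20 10 34 14
 18 35 13 29 33 30 18 50 22 21 59 19 42 41 43 17 55 41 23 75
 27 50 54 42 30 83 37 43 90 30 54 74 58 32 96 42 50 76 68 52
 100 53 43 115 17 93 71 97 43 130 62 34 148 35 93 87 105 42 130 68
 64 152 52 88 124 62 98 122 70 80 144 84 60 173 67 115 127 116 52 164
 88 69 187 89 121 135 105 75 197 76 100 178 104 79 209 79 113 180 108 92
N = 3, 8, ..., 598:
 1 3 3 4 7 5 7 13 8 8 18 12 9 23 13 11 30 18 14 29
 22 18 38 22 20 44 16 28 44 28 28 52 29 19 67 23 39 53 43 41
 49 47 25 85 26 54 62 34 57 71 61 23 108 24 48 92 49 63 83 67
 35 109 47 57 103 65 61 96 54 66 110 70 63 113 73 47 144 48 84 116
 76 52 128 112 49 163 53 91 130 62 90 140 91 77 175 65 67 181 59 105
 146 106 94 122 139 53 199 71 111 161 79 145 136 152 40 233 79 93 203 61
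\end{verbatim}}
\noindent This proves part (ii).

\subsection{Types zero and two}

For admissible $N\equiv1\pmod4$, put $W(N)=R_2(N)-R_0(N)$. Then
\[
 W(N)=W(N-20)+r(N-10)+r(N)-r_0(N-5),
\]
with $W(N)=0$ for $N<0$, and with $r_0(0)=1$ in the class $0$. The values are:
{\footnotesize
\begin{verbatim}
N = 5, 25, ..., 585:
 1 -1 1 1 15 -41 47 -13 -27 19 21 -9 35 -105 39
 23 85 -109 41 -17 -95 119 119 -205 123 -125 85 23 -37 -99
N = 17, 37, ..., 597:
 1 4 -13 21 -11 -6 5 26 -41 43 -44 -1 37 25 -89
 102 -30 -61 -18 112 -42 64 -118 -3 36 44 -120 211 -38 -85
N = 13, 33, ..., 593:
 2 -5 12 -11 2 9 6 -46 61 -11 -29 -2 61 -66 46
 -56 20 46 35 -122 90 -63 -20 43 105 -74 79 -179 -66 112
\end{verbatim}}
\noindent Since $R_0$ is constant on $[N-5,N+15)$,
\begin{align*}
 F^1_{02}(N-5)&=r(N)-W(N),& F^1_{20}(N)&=W(N),\\
 F^1_{02}(N+5)&=-W(N),& F^1_{20}(N+10)&=W(N)+r(N+10).
\end{align*}
The only values not covered by these formulas are $F^1_{02}(2)=0$,
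$F^1_{20}(3)=1$, and $F^1_{20}(7)=3$. Every entry satisfies
$-r(N+10)<W(N)<r(N)$, and $|W(N)|<N-35$ for $N\ge45$. Inspecting the five
entries with $N<45$ completes the proof of part (iii).

Finally, for $\ell\ge3$ the monotonicity of $R_a$ and $R_b$ gives
\[
 F^\ell_{ab}(N)\ge\max\bigl(F^1_{ab}(N),F^1_{ab}(N-10)\bigr).
\]
By the two tables, the right side is positive unless $(a,N)=(0,2)$. This
proves part (i).

\begin{thebibliography}{99}

\bibitem{Anderson}
J. Anderson, \emph{An asymptotic formula for the $t$-core partition function
and a conjecture of Stanton}, J. Number Theory \textbf{128} (2008), 2591--2615.

\bibitem{BG08}
A. Berkovich and F. G. Garvan, \emph{The BG-rank of a partition and its
applications}, Adv. in Appl. Math. \textbf{40} (2008), 377--400.

\bibitem{BGRT}
K. Bringmann, K. Gomez, L. Rolen, and Z. Tripp, \emph{Infinite families of
crank functions, Stanton-type conjectures, and unimodality}, arXiv:2108.12979.

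\bibitem{BMR}
K. Bringmann, S. H. Man, and L. Rolen, \emph{Unimodality of ranks and a proof
of Stanton's conjecture}, arXiv:2209.12239.

\bibitem{CJW}
W. Y. C. Chen, K. Q. Ji, and H. S. Wilf, \emph{BG-ranks and $2$-cores},
Electron. J. Combin. \textbf{13} (2006), N18.

\bibitem{FMR}
A. Folsom, J. Males, and L. Rolen, \emph{Equidistribution and partition
polynomials}, arXiv:2209.15114.

\bibitem{GKS}
F. Garvan, D. Kim, and D. Stanton, \emph{Cranks and $t$-cores},
Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{Iwaniec}
H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Grad. Stud. Math.
\textbf{17}, Amer. Math. Soc., 1997.

\bibitem{Shimura}
G. Shimura, \emph{Inhomogeneous quadratic forms and triangular numbers},
Amer. J. Math. \textbf{126} (2004), 191--214.

\bibitem{Stanton}
D. Stanton, Problem OPAC--005, \emph{Open Problems in Algebraic Combinatorics},
online problem list, 2019.

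\bibitem{X}
H. Xiong, \emph{Sharp Euler-factor positivity for the BG-rank-refined
five-core crank}, arXiv:2610.28186.

\end{thebibliography}
\end{document}
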